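\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\LL}{{\rm L}}
\newcommand{\HH}{{\rm H}}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\JJ}{\mathcal J}
\newcommand{\Ent}{\mathcal H}

\begin{document}
\title[The Keller-Segel system up to the critical mass]{The hybrid variational scheme and optimal decay for the Keller-Segel system in $\R^2$ up to the critical mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the hybrid Wasserstein-$\LL^2$ scheme for the doubly parabolic Keller-Segel system in the plane is well defined exactly when the mass is at most $8\pi$, and that it then converges strongly, without extraction of a subsequence. We also prove that, in this whole range and without any symmetry assumption, the cell density is bounded for large times and decays like $1/t$. The one exception is the critical mass without degradation of the chemical, where we show that this rate can fail.
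\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{The model}
We study the parabolic-parabolic Keller-Segel system
\begin{equation}\label{ks}
\left\{\begin{array}{l}
\partial_tu=\Delta u-\nabla\cdot(u\nabla v),\\[1mm]
\tau\partial_tv=\Delta v-\alpha v+u,\\[1mm]
(u,v)(0)=(u_0,v_0),
\end{array}\right.\qquad (t,x)\in(0,\infty)\times\R^2,
\end{equation}
for a cell density $u\ge0$ and a chemo-attractant $v$. Throughout, $\tau>0$, $\alpha\ge0$, and $\chi=\int u_0>0$ is the conserved mass.

Global existence for $\chi<8\pi$ is due to Calvez and Corrias \cite{CC} and Mizoguchi \cite{Mi13}. Uniqueness and the energy identity in that range were proved by Carrapatoso and Mischler \cite{CM}. For $\chi=8\pi$, global existence was obtained in \cite{Mi13} under a symmetry or moment condition, and by Hosono \cite{Ho1} without these conditions. Above $8\pi$ there are solutions which blow up in finite time \cite{Mi20}.

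It is harder to decide whether the global solutions stay bounded. The free energy of a spreading solution tends to $-\infty$, so it gives no bound that is uniform in time. Boundedness is known for small data \cite{NSU} and for $\chi<4\pi$ \cite{NSY}. The closest result to ours is a recent theorem of Hosono \cite{Ho2}, which gives it for \emph{radial} solutions with $\chi<8\pi$ and $\alpha>0$. To our knowledge, non-radial solutions in the full subcritical range and all solutions of critical mass had remained out of reach. For $\alpha>0$, bounded solutions are known to behave like the heat kernel \cite{NSU}. For $\alpha=0$, perturbative results on the large time behaviour are in \cite{CM,CEM}.

\subsection{The gradient flow structure}
Let $\KK$ be the set of non-negative densities of mass $\chi$ with finite second moment $M_2(u)=\int|x|^2u$ and finite entropy $\Ent(u)=\int u\log u$. For $z=(u,v)\in\KK\times\HH^1(\R^2)$ the free energy is
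\[
\EE[z]=\Ent(u)-\int uv+\frac12\|\nabla v\|_2^2+\frac\alpha2\|v\|_2^2 .
\]
With the notation
\[
b=\nabla v-\nabla\log u,\qquad f=\Delta v-\alpha v+u,
\]
the system reads $\partial_tu=-\nabla\cdot(ub)$, $\tau\partial_tv=f$, and the dissipation of $\EE$ is
\[
\DD=\int u|b|^2+\frac1\tau\|f\|_2^2 .
\]
Let $W$ be the quadratic Wasserstein distance between measures of mass $\chi$, and put $d^2(z,\bar z)=W^2(u,\bar u)+\tau\|v-\bar v\|_2^2$. Extending the method of \cite{JKO}, Blanchet, Carrillo, Kinderlehrer, Kowalczyk, Lauren\c cot and Lisini \cite{B} introduced the hybrid scheme
\begin{equation}\label{scheme}
z^0=(u_0,v_0),\qquad z^n\in\mathop{\rm Argmin}_{z\in\KK\times\HH^1}\Big\{\frac1{2h}d^2(z,z^{n-1})+\EE[z]\Big\}.
\end{equation}
Their unknowns $(\rho,\phi)$ are our $(u,v)/\chi$. We write $z_h(t)=(u_h,v_h)(t)=z^n$ for $t\in((n-1)h,nh]$. The main theorem of \cite{B} states that, for $\chi<8\pi$ and $\alpha>0$, a subsequence of $z_h$ converges weakly to a global weak solution, with bounds on each finite time interval.

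\subsection{Main results}
By a \emph{solution} on $[0,T_*)$ we mean a distributional solution of the Cauchy problem \eqref{ks} with $u\in\LL^2((0,T)\times\R^2)$ and $v\in\LL^2(0,T;\HH^1)$ for all $T<T_*$. The solutions built in \cite{B} are of this kind.

\begin{theorem}[Convergence of the scheme]\label{main1}
Let $0<\chi\le8\pi$, $\tau>0$, $\alpha\ge0$ and $(u_0,v_0)\in\KK\times\HH^1(\R^2)$.
\begin{itemize}
\item[(i)] For every $h>0$, every step of \eqref{scheme} has a minimiser.
\item[(ii)] The system \eqref{ks} has a unique global solution $z=(u,v)$. For any choice of minimisers and every $T>0$,
\[
\lim_{h\to0}\ \sup_{0\le t\le T}\Big(\|u_h(t)-u(t)\|_1+\|v_h(t)-v(t)\|_{\HH^1}+\big|\EE[z_h(t)]-\EE[z(t)]\big|\Big)=0 .
\]
\item[(iii)] For every $T>0$, $\ \EE[z(T)]+\int_0^T\DD\dd t=\EE[u_0,v_0]$.
\end{itemize}
If $\chi>8\pi$, the functional in \eqref{scheme} is unbounded from below for every $h>0$.
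\end{theorem}

The next theorem gives bounds on the whole time axis. It needs no symmetry, no moment of $u_0$ and no sign condition on $v_0$. We denote by $\Gamma_t$ the heat kernel.

\begin{theorem}[Boundedness and optimal decay]\label{main2}
Let $\tau>0$, $\alpha\ge0$, $v_0\in\HH^1(\R^2)$, and let $0\le u_0\in\LL^1\cap\HH^{-1}(\R^2)$ have mass $0<\chi\le8\pi$. Then \eqref{ks} has a unique global solution. If $(\chi,\alpha)\ne(8\pi,0)$, there are $c,C>0$ such that
\begin{equation}\label{decay}
\frac ct\le\|u(t)\|_\infty\le\frac Ct,\qquad\|\nabla v(t)\|_\infty\le\frac C{\sqrt t}\qquad\text{for all }t\ge1 .
\end{equation}
If $\alpha>0$, then moreover $\|u(t)-\chi\Gamma_t\|_1\to0$ as $t\to\infty$.
\end{theorem}

We shall see that $\KK\subset\HH^{-1}$, so this applies to the limit of the scheme. It also applies, after a shift of time, to the mild solutions of \cite{CEM,Ho1,Ho2} with data in $\LL^1_+\times\HH^1$, since these lie in $(\LL^1\cap\LL^2)\times\HH^1$ at positive times. Thus for $\alpha>0$ all solutions with $\chi\le8\pi$ are bounded, and there is no blow-up in infinite time at the critical mass. The excluded case is a true exception.

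\begin{theorem}[The exceptional case]\label{main3}
Let $\chi=8\pi$, $\alpha=0$, $0<\tau<1/2$ and $(u_0,v_0)\in\KK\times\HH^1(\R^2)$. Then $M_2(u(t))=o(t)$ and $t\|u(t)\|_\infty\to\infty$ as $t\to\infty$.
\end{theorem}

The value $\tau=1/2$ also appears in the study of self-similar solutions in \cite{BCD}. We do not decide whether solutions are bounded when $(\chi,\alpha)=(8\pi,0)$, and we do not identify the asymptotic profile when $\alpha=0$.

The proofs rest on the fact that the dissipation is coercive. Proposition~\ref{coer} shows that $\|u\|_2^2\le C\DD$ when $\chi<8\pi$. At $\chi=8\pi$ the constant degenerates only like a power of the \emph{diffuse mass}
\[
\eps(u)=\int\min(u,1).
\]
This comes from a truncated form of the argument by which Blanchet, Carlen and Carrillo \cite{BCC} brought a sharp Gagliardo-Nirenberg inequality into the parabolic-elliptic problem. A logarithmic estimate in the spirit of Nash \cite{Na} then shows that a concentrating solution with $\alpha>0$ would lose its diffuse mass more slowly than any power of $t$. The two facts are incompatible. For $\alpha=0$ we use a free energy cut off at the parabolic scale. A related step, the control of a spatially localised energy by its dissipation, is central in \cite{Ho2}.

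At the critical mass the sub-levels in \eqref{scheme} are not compact. For the parabolic-elliptic system, Karmakar and Wolansky \cite{KW} overcame this for small time steps. We treat every $h$ by comparing with a concentrating stationary profile, as in the Brezis-Nirenberg method.

\section{Preliminaries}
We write $P_s=e^{s\Delta}$, $\Ent_+(u)=\int u\log_+u$, $I(u)=\int|\nabla u|^2/u$ and $\|v\|_{(a)}^2=\|\nabla v\|_2^2+a\|v\|_2^2$. For $a>0$, $G_a$ is the kernel of $(a-\Delta)^{-1}$, and $G_0=-\frac1{2\pi}\log|x|$. We take $\|g\|_{\HH^{-1}}^2=\int g\,G_1*g$. Finally, $m_r(g)$ is the supremum of the masses of $g$ in squares of side $r$ parallel to the axes.

\subsection{Functional inequalities}
We use two sharp inequalities. The logarithmic Hardy-Littlewood-Sobolev inequality \cite{CL} states that, for $g\ge0$ with mass $m$ and finite entropy and second moment,
\begin{equation}\label{hls}
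\Ent(g)+\frac2m\iint g(x)g(y)\log|x-y|\dd x\dd y\ge m(\log m-1-\log\pi).
\end{equation}
For $m=8\pi$ we write it as $F(g):=\Ent(g)-\frac12\int g\,G_0*g\ge F_*$. The value $F_*$ is taken by $U_\lambda=8\lambda^2(\lambda^2+|x|^2)^{-2}$, and $\log U_\lambda-G_0*U_\lambda$ is constant. The inequality of Del Pino and Dolbeault \cite{DD} states that
\begin{equation}\label{gns}
\pi\int w^6\le\int|\nabla w|^2\int w^4,\qquad w\in\HH^1(\R^2).
\end{equation}

We also recall a form of the inequality of \cite{BHN}: for $u\ge0$ of mass $\chi$ and $\delta>0$,
\begin{equation}\label{bhn}
\|u\|_2^2\le\delta I(u)+C(\delta,\Lambda)\qquad\text{if }\Ent_+(u)\le\Lambda .
\end{equation}
Indeed, the Sobolev inequality $\|w\|_2\le C\|\nabla w\|_1$ gives $\|(u-k)_+\|_2^2\le CI(u)\Lambda/\log k$ for $k>1$. Lastly, the elementary bound $-u\log u\le u\psi+e^{-\psi}$ with $\psi=\beta|x|^2$ gives
\begin{equation}\label{carl}
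\Ent(u)\ge\Ent_+(u)-\beta M_2(u)-\pi/\beta,\qquad\beta>0.
\end{equation}

\subsection{Lower bounds for the free energy}
\begin{lemma}[Localised inequality]\label{loc}
Let $0\le K(x)\le\frac1{2\pi}\log_+(1/|x|)+A$ and $0<r\le1$. If $g\ge0$ has mass $m\le8\pi$, then
\[
\frac12\int g\,K*g\le\frac{m_r(g)}{8\pi}\,\Ent_+(g)+C(A,r)\,m .
\]
\end{lemma}
\begin{proof}
Tile the plane by squares $Q$ of side $r$, with a uniformly distributed random shift. Two points $x,y$ fall in different squares with probability at most $2|x-y|/r$. Since $s\log_+(1/s)\le1$, the left-hand side is at most $Cm^2$ plus the expectation of
\[
\frac1{4\pi}\sum_Q\iint_{Q\times Q}g(x)g(y)\log\frac1{|x-y|}\dd x\dd y .
\]
Let $m_Q=\int_Qg$. By \eqref{hls} applied to $g1_Q$, the contribution of $Q$ is at most $\frac{m_Q}{8\pi}\int_Qg\log_+g+Cm_Q$. Sum over $Q$.
\end{proof}

The lemma applies to every $G_a$ with $a>0$. In particular,
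\begin{equation}\label{Hm1}
\|g\|_{\HH^{-1}}^2\le Cm\,(1+\Ent_+(g)).
\end{equation}
It follows that \emph{subsets of $\KK$ on which $\Ent_+$ and $M_2$ are bounded are relatively compact in $\HH^{-1}$}. Indeed, $(u-k)_+$ is uniformly small in $\HH^{-1}$ for large $k$ by \eqref{Hm1}, while $\min(u,k)$ is bounded and tight in $\LL^2$.

For $a>0$, completing the square gives
\begin{equation}\label{square}
-\int uv+\frac12\|v\|_{(a)}^2=\frac12\|v-G_a*u\|_{(a)}^2-\frac12\int u\,G_a*u .
\end{equation}
With \eqref{carl} and Lemma~\ref{loc} this yields, for $\chi\le8\pi$, $\beta>0$, $0<r\le1$ and $a=\alpha+2\beta$,
\begin{multline}\label{low}
\EE[u,v]+\beta\big(M_2(u)+\|v\|_2^2\big)\\
\ge\Big(1-\frac{m_r(u)}{8\pi}\Big)\Ent_+(u)+\frac12\|v-G_a*u\|_{(a)}^2-C(\beta,r).
\end{multline}

\subsection{Coercivity of the dissipation}
In this subsection $u\ge0$ has mass $\chi\le8\pi$, $I(u)<\infty$ and $v\in\HH^2$. Constants depend only on $\tau$ and $\alpha$.

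If $\alpha>0$, then $v=G_\alpha*(u-f)$. Since $0\le|\xi|^2/(\alpha+|\xi|^2)\le1$ and $G_\alpha*u\ge0$,
\begin{equation}\label{sign}
\|\Delta v\|_2\le\|u\|_2+\|f\|_2,\qquad\Delta v\ge-u+\tilde f\quad\text{with }\|\tilde f\|_2\le\|f\|_2,
\end{equation}
where $\tilde f=f-\alpha G_\alpha*f$. For $\alpha=0$ the same holds with $\tilde f=f$. From $\int u|b|^2=I(u)+2\int u\Delta v+\int u|\nabla v|^2$ we then get
\begin{equation}\label{fisher}
I(u)+\|\Delta v\|_2^2\le C\big(\DD+\|u\|_2^2\big).
\end{equation}

\begin{proposition}[Coercivity]\label{coer}
For $k>0$ put $\sigma_k=1-\frac1{8\pi}\int(u-k)_+$. Then
\begin{equation}\label{coer0}
\|u\|_2^2\le C\sigma_k^{-4}\,k\qquad\text{whenever }k\ge\DD .
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] If $\chi<8\pi$, then $I(u)+\|u\|_2^2+\|\Delta v\|_2^2\le C(8\pi-\chi)^{-4}\DD$.
\item[(ii)] In all cases, $\|u\|_2^2\le C\eps(u)^{-4}(1+\DD)$.
\item[(iii)] If $\alpha>0$ and $\DD\le1$, then $\|u\|_2^2+\|\nabla v\|_2^2\le C\eps(u)^{-16}\DD$.
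\end{itemize}
\end{proposition}
\begin{proof}
\noindent{\bf Step 1 -} Write $\sigma=\sigma_k\in(0,1]$ and
\[
w=(u^{1/4}-k^{1/4})_+,\quad p=(u^{1/2}-k^{1/2})_+,\quad J=\|\nabla w\|_2^2,\quad X=\int u^{3/2}.
\]
Then $\nabla p=2u^{1/4}\nabla w$, so that $\nabla\log u\cdot\nabla p=8|\nabla w|^2$ and $|\nabla p|\le2k^{-1/4}\sqrt u\,|\nabla w|$. Using \eqref{sign}, $p\le\sqrt u$ and $\DD\le k$, we find
\begin{equation}\label{c1}
8J=-\int p\,\Delta v-\int b\cdot\nabla p\le X+C\sqrt k+2k^{1/4}\sqrt J .
\end{equation}
Next, $w^4\le(u-k)_+$ and $u^{3/2}\le w^6+6k^{1/4}u^{5/4}$. Since $\int u^{5/4}\le\sqrt{\chi X}$, inequality \eqref{gns} gives
\begin{equation}\label{c2}
X\le8(1-\sigma)J+Ck^{1/4}\sqrt X .
\end{equation}
In particular $X\le16J+C\sqrt k$. Inserting \eqref{c2} in \eqref{c1}, we obtain $\sigma J\le Ck^{1/4}\sqrt J+C\sqrt k$. Hence $J+X\le C\sigma^{-2}\sqrt k$.

The Gagliardo-Nirenberg inequality $\|\psi\|_4^4\le C\|\psi\|_3^3\|\nabla\psi\|_2$ for $\psi=\sqrt u$ and \eqref{fisher} now give
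\[
\|u\|_2^2\le CX\sqrt{I(u)}\le C\sigma^{-2}\sqrt k\,\big(\sqrt k+\|u\|_2\big),
\]
and \eqref{coer0} follows. For (i), use $\sigma_k\ge1-\chi/8\pi$, let $k\downarrow\DD$ and apply \eqref{fisher}. For (ii), take $k=1+\DD$ and note that $\sigma_k\ge\sigma_1\ge\eps(u)/8\pi$.

\noindent{\bf Step 2 -} We prove (iii). Take $k=1$, so that $\|u\|_2\le C\sigma^{-2}$. For $0<r\le1$ we have $0\le G_\alpha\le\frac1{2\pi}\log\frac1r+\frac1{2\pi}\log_+\frac r{|x|}+C$. Also $\|G_\alpha*f\|_\infty\le C\|f\|_2\le C$. Therefore
\[
-C\le v\le4\log\frac1r+Cr\|u\|_2+C .
\]
The choice $r=\sigma^2$ gives $c\le e^v\le C\sigma^{-8}$. The function $\psi=\sqrt u\,e^{-v/2}$ satisfies $\nabla\psi=-\psi b/2$, so $\|\psi\|_2^2\le C$ and $\|\nabla\psi\|_2^2\le C\DD$. By Ladyzhenskaya's inequality $\|\psi\|_4^4\le C\|\psi\|_2^2\|\nabla\psi\|_2^2$,
\[
\|u\|_2^2=\int\psi^4e^{2v}\le C\sigma^{-16}\DD .
\]
Finally $\|\nabla v\|_2\le C(\|u\|_2+\|f\|_2)$, because $v=G_\alpha*(u-f)$.
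\end{proof}

\subsection{The Cauchy problem}
To dispense with moments we use, for $s>0$,
\[
S_s(u)=\int_0^sI(P_ru)\dd r,\qquad\EE_s[u,v]=S_s(u)-\int uv+\frac12\|v\|_{(\alpha)}^2 .
\]
If $u\in\KK$, then $S_s(u)=\Ent(u)-\Ent(P_su)$. By convexity, $I(P_ru)\le\min(I(u),\chi/r)$. Hence
\begin{equation}\label{Sup}
S_s(u)\le sI(u),\qquad S_s(u)\le S_1(u)+\chi\log s\quad(s\ge1).
\end{equation}
The following facts are largely standard and are proved in the appendix.

\begin{proposition}[Local theory]\label{local}
Let $0\le u_0\in\LL^1\cap\HH^{-1}$ and $v_0\in\HH^1$.
\begin{itemize}
\item[(i)] There is a unique maximal solution $z\in C([0,T_*);\HH^{-1}\times\HH^1)$. If $T_*<\infty$, then $\int_0^{T_*}\|u\|_2^2\dd t=\infty$.
\item[(ii)] On $(0,T_*)$ the solution is smooth and continuous with values in every $\HH^k$, $u$ is positive with mass $\chi$, and $I(u)$ and $\DD$ are locally integrable in time.
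\item[(iii)] On $(0,T_*)$, $\EE_s[z(t)]$ is locally absolutely continuous, and for every $s>0$
\begin{equation}\label{Es}
\ddt\EE_s[z]\le-\frac12\DD+\frac\chi{2s},\qquad S_s(u)\ge\int u\log_+(su)-C(\chi).
\end{equation}
If $s$ depends smoothly on $t$, the chain rule applies, with $\partial_s\EE_s=I(P_su)$.
\item[(iv)] If $u_0\in\KK$, then $u(t)\in\KK$, and on $(0,T_*)$ we have $\ddt\EE[z]=-\DD$ and $\big|\ddt\sqrt{M_2(u)}\big|^2\le\int u|b|^2$.
\end{itemize}
\end{proposition}

\section{One Step Variational Problem}
Fix $h>0$ and $\bar z=(\bar u,\bar v)\in\KK\times\HH^1$. Put $a=\alpha+\tau/h$ and $\varphi=\frac\tau hG_a*\bar v\in\HH^3$. Completing the square as in \eqref{square}, we find that, up to an additive constant,
\[
\frac1{2h}d^2(z,\bar z)+\EE[z]=\JJ(u)+\frac12\|v-G_a*u-\varphi\|_{(a)}^2,
\]
where
\[
\JJ(u)=\frac1{2h}W^2(u,\bar u)+\Ent(u)-\frac12\int u\,G_a*u-\int u\varphi .
\]
So it suffices to minimise $\JJ$ on $\KK$ and to set $v=G_a*u+\varphi$.

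\subsection{Existence of minimisers}
\begin{proposition}[Existence of minimisers]\label{exist}
If $\chi\le8\pi$, then $\JJ$ attains its infimum on $\KK$. If $\chi>8\pi$, then $\inf\JJ=-\infty$.
\end{proposition}
\begin{proof}
For bounded, compactly supported $g\in\KK$ and $\lambda\to0$,
\[
\JJ\big(\lambda^{-2}g(\cdot/\lambda)\big)=2\chi\Big(1-\frac\chi{8\pi}\Big)\log\frac1\lambda+O(1).
\]
This proves the second claim. Now let $\chi\le8\pi$. Since $W^2(u,\bar u)\ge\frac12M_2(u)-M_2(\bar u)$, Lemma~\ref{loc} and \eqref{carl} give
\begin{equation}\label{Jlow}
\JJ(u)\ge\frac1{8h}M_2(u)+\Big(1-\frac{m_r(u)}{8\pi}\Big)\Ent_+(u)-C(r).
\end{equation}
A minimising sequence $(u_n)$ thus has bounded second moments, and we may assume that it converges narrowly.

\noindent$\bullet$ \emph{The compact case.} Suppose that the limit is not a Dirac mass of weight $8\pi$. Then $\limsup m_r(u_n)<8\pi$ for some $r>0$, and $\Ent_+(u_n)$ is bounded by \eqref{Jlow}. So $u_n$ converges in $\HH^{-1}$ and weakly in $\LL^1$. The last two terms of $\JJ$ converge and the first two are lower semi-continuous. The limit is a minimiser.

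\noindent$\bullet$ \emph{The concentration level.} Suppose instead that $\chi=8\pi$ and, after a translation, $u_n\rightharpoonup8\pi\delta_0$. The function $R=G_a-G_0$ satisfies $|R(x)-R(0)|\le C|x|^{3/2}$, and $\varphi\in\HH^3\subset C^{1,1/2}$. Hence, for all $u\in\KK$,
\begin{equation}\label{expand}
\JJ(u)=\frac1{2h}W^2(u,\bar u)+F(u)-c_0-\nabla\varphi(0)\cdot\int xu+O\Big(\int|x|^{3/2}u\Big),
\end{equation}
with $c_0=32\pi^2R(0)+8\pi\varphi(0)$. Since $\int|x|^{3/2}u_n\to0$, we get
\[
\inf\JJ\ge\JJ_*:=\frac1{2h}M_2(\bar u)+F_*-c_0 .
\]

\noindent$\bullet$ \emph{A competitor below this level.} Let $g_\lambda=(1+\lambda^2)U_\lambda1_{\{|x|<1\}}\in\KK$. It is radial, and $M_2(g_\lambda)\le\int|x|^{3/2}g_\lambda=O(\lambda^{3/2})$. Because $\log U_\lambda-G_0*U_\lambda$ is constant,
\[
F(g_\lambda)-F_*=\int g_\lambda\log\frac{g_\lambda}{U_\lambda}-\frac12\int(g_\lambda-U_\lambda)\,G_0*(g_\lambda-U_\lambda)\le8\pi\log(1+\lambda^2).
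\]
Let $\mu$ be a median of $y_1$ under $\bar u$. Define a transport plan $\gamma$ by coupling $g_\lambda1_{\{x_1>0\}}$ independently with $\bar u1_{\{y_1>\mu\}}$, and likewise for the other two halves. Then, for small $\lambda$,
\[
\int x\cdot y\dd\gamma=\frac1{8\pi}\int|x_1|g_\lambda\ \int|y_1-\mu|\,\bar u\ \ge c\lambda,\qquad c>0 .
\]
Thus $W^2(g_\lambda,\bar u)\le M_2(\bar u)-2c\lambda+O(\lambda^{3/2})$. By \eqref{expand}, $\JJ(g_\lambda)\le\JJ_*-c\lambda/h+O(\lambda^{3/2})<\JJ_*$ for small $\lambda$. Concentration is therefore impossible.
\end{proof}

\subsection{Regularity and the Euler-Lagrange equation}
The next lemma follows \cite{B} and uses the flow interchange technique of \cite{MMS}.

\begin{lemma}[Euler-Lagrange equation]\label{EL}
Let $\chi\le8\pi$ and let $z=(u,v)$ be a minimiser. Then $I(u)<\infty$, $v\in\HH^2$, and
\[
\tau\,\frac{v-\bar v}h=f,\qquad\DD[z]=\frac{d^2(z,\bar z)}{h^2}.
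\]
Moreover, for every $\xi\in C_c^\infty(\R^2)$,
\begin{equation}\label{weak}
\Big|\int\xi(u-\bar u)-h\int u(\Delta\xi+\nabla v\cdot\nabla\xi)\Big|\le\frac12\|\nabla^2\xi\|_\infty W^2(u,\bar u).
\end{equation}
\end{lemma}
\begin{proof}
The heat flow satisfies $W^2(P_su,\bar u)-W^2(u,\bar u)\le2s\,(\Ent(\bar u)-\Ent(P_su))$, see \cite{AGS}. Hence $\JJ(u)\le\JJ(P_su)$ implies
\[
\frac1s\int_0^sI(P_ru)\dd r\le\frac{\Ent(\bar u)-\Ent(P_su)}h+\frac1s\int_0^s\big(\|P_ru\|_2^2+\|\Delta\varphi\|_2\|P_ru\|_2\big)\dd r .
\]
By Jensen's inequality $\Ent_+(P_ru)\le\Ent_+(u)$, so \eqref{bhn} lets us absorb the last integral. Letting $s\to0$ gives $I(u)<\infty$ by lower semi-continuity. Then $u\in\LL^2$ and $v=G_a*u+\varphi\in\HH^2$. This formula for $v$ is equivalent to $\tau(v-\bar v)=hf$.

Now keep $v$ fixed and perturb $u$ into $({\rm id}+\delta\zeta)_\#u$, with $\zeta$ smooth and compactly supported. The term $\int uv$ is differentiable in $\delta$ because $u\in\LL^2$ and $v\in\HH^1$. The computation of \cite{JKO} gives $h\,ub=u\,({\rm id}-\mathsf T)$, where $\mathsf T$ is the optimal map from $u$ to $\bar u$. This yields the formula for $\DD[z]$, and \eqref{weak} follows from Taylor's formula for $\xi\circ\mathsf T$.
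\end{proof}

\section{The Diffuse Mass and Global Existence}\label{sec:global}
Let $z$ be the solution of Proposition~\ref{local}, with $\chi\le8\pi$. In this section and in Section~\ref{sec:large} we move the origin of time to a positive instant at which $I(u)<\infty$. The data are then smooth, $u_0>0$, and $\EE_1[z(0)]<\infty$. We write $\eps(t)=\eps(u(t))$. Testing $\partial_tu=-\nabla\cdot(ub)$ with a cut-off function gives
\begin{equation}\label{tight}
\int_{|x|\ge R}u(t)\le\int_{|x|\ge R/2}u_0+\frac CR\int_0^t\sqrt{\DD}\dd s .
\end{equation}

\subsection{Exterior estimate}
\begin{lemma}\label{ext}
There is $\eta_0>0$ with the following property. Let $a>0$ and $R\ge1$, and suppose that $I(u)<\infty$ and $\int_{|x|\ge R}u\le\eta_0$ at some time. Then at that time, for every probability density $\nu$ supported in $\{|x|\ge3R\}$,
\[
\int\nu|\nabla v|^2\le C(a)\,\|\nu\|_\infty\big(\DD+R^{-2}+(a-\alpha)^2\|v\|_2^2\big)+C(a)R^{-4}.
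\]
\end{lemma}
\begin{proof}
Take $0\le\zeta\le1$ with $\zeta=0$ on $\{|x|\le R\}$, $\zeta=1$ on $\{|x|\ge2R\}$ and $|\nabla\zeta|\le1/R$. Put $A=\int\zeta^2|\nabla u|^2/u$. Integrating by parts and using $u\nabla v=ub+\nabla u$,
\[
A=-\int\zeta^2b\cdot\nabla u-\int\zeta^2u\,\Delta v-2\int\zeta\nabla\zeta\cdot(ub+\nabla u).
\]
By \eqref{sign} and Young's inequality, $A\le4\|\zeta u\|_2^2+C(\DD+R^{-2})$. The Sobolev inequality gives
\[
\|\zeta u\|_2^2\le C_1\|\nabla(\zeta u)\|_1^2\le2C_1\eta_0A+CR^{-2},
\]
where $C_1$ is an absolute constant. With $\eta_0=1/(16C_1)$ we conclude that $\|\zeta u\|_2^2\le C(\DD+R^{-2})$. Finally, write
\[
\nabla v=\nabla G_a*\big(\zeta u+(a-\alpha)v-f\big)+\nabla G_a*\big((1-\zeta)u\big).
\]
The first term is estimated in $\LL^2$, since $\nabla G_a\in\LL^1$. The second is $O(R^{-2})$ on the support of $\nu$, since $\nabla G_a$ decays exponentially.
\end{proof}

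\subsection{Persistence of the diffuse mass}
\begin{lemma}\label{persist}
Assume that $\int_0^{T_*}\DD\dd t<\infty$.
\begin{itemize}
\item[(i)] If $T_*<\infty$, then $\inf_{t<T_*}\eps(t)>0$.
\item[(ii)] If $T_*=\infty$ and $\alpha>0$, then for every $\delta>0$ there is $c>0$ such that $\eps(t)\ge ct^{-\delta}$ for large $t$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\omega\in C_c^\infty(\R^2\setminus\{0\})$ with $\|\omega\|_2=1$, and let $r>0$ be such that $\omega=0$ on $\{|y|\le3r\}$. For a smooth function $\ell(t)>0$ set $\nu=\ell^{-2}\omega^2(x/\ell)$. Then $\partial_t\nu+\nabla\cdot(\nu V)=0$ with $V=\ell'x/\ell$. Put $\theta=\log(\nu/u)$ and $N(t)=\int\nu\theta$. Since $b=\nabla v+\nabla\theta-\nabla\log\nu$ on $\{\nu>0\}$,
\begin{align}
N'&=\int\nu(V-b)\cdot\nabla\theta\le\frac14\int\nu\,|V+\nabla\log\nu-\nabla v|^2\nonumber\\
&\le\frac1{2\ell^2}\big\|2\nabla\omega+\ell\ell'y\,\omega\big\|_2^2+\frac12\int\nu|\nabla v|^2.\label{nash}
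\end{align}
Moreover $\int\nu\theta_+\le N+\int\nu\log_+(u/\nu)\le N+\chi$. When $\nu\le1$, Jensen's inequality therefore gives
\begin{equation}\label{jensen}
\eps(t)\ge\int\min(u,\nu)=\int\nu e^{-\theta_+}\ge e^{-N(t)-\chi}.
\end{equation}

(i) Take $\ell$ constant and large. By \eqref{tight}, Lemma~\ref{ext} applies for almost every $t<T_*$ with $R=r\ell$ and $a=\alpha+1$. Duhamel's formula and the conservation of mass give
\begin{equation}\label{vL2}
\|v(t)\|_2\le\|v_0\|_2+C\sqrt t .
\end{equation}
So the right-hand side of \eqref{nash} is integrable on $(0,T_*)$, and \eqref{jensen} concludes.

(ii) Take $\ell=\sqrt t$, so that $\ell\ell'=1/2$. The expression $2\nabla\omega+y\omega/2$ vanishes for $\omega=e^{-|y|^2/8}$. Points have zero capacity in the plane, so $C_c^\infty(\R^2\setminus\{0\})$ is dense in $\HH^1\cap\LL^2(|y|^2\dd y)$. We can thus choose $\omega$ as above with $\|2\nabla\omega+y\omega/2\|_2^2\le2\delta$.

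Since $\DD$ is integrable, $\int_0^t\sqrt\DD\dd s=o(\sqrt t)$. By \eqref{tight}, Lemma~\ref{ext} applies for almost every large $t$ with $R=r\sqrt t$ and $a=\alpha$. Hence
\[
N'\le\frac\delta t+\frac{C\DD}t+\frac C{t^2}.
\]
So $N\le\delta\log t+C$, and \eqref{jensen} concludes.
\end{proof}

\subsection{Global existence}
We recover the global existence results of \cite{Mi13,Ho1} in the generality that we need.

\begin{proposition}\label{global}
If $\chi\le8\pi$, then $T_*=\infty$.
\end{proposition}
\begin{proof}
Suppose $T_*<\infty$. By \eqref{Es}, \eqref{square} with $a=\alpha+1$, and Lemma~\ref{loc}, we have $\EE_1[z]\ge-C-\frac12\|v\|_2^2$. This is bounded from below on $[0,T_*)$ by \eqref{vL2}. Then \eqref{Es} gives $\int_0^{T_*}\DD\dd t<\infty$. By Lemma~\ref{persist}(i) and Proposition~\ref{coer}(ii), $\|u\|_2^2\le C(1+\DD)$ is integrable on $(0,T_*)$. This contradicts Proposition~\ref{local}(i).
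\end{proof}

\section{Convergence}
We work under the assumptions of Theorem~\ref{main1}. Fix $T>0$ and let $z$ be the global solution.

\subsection{Uniform estimates}
\begin{lemma}\label{unif}
For $h\in(0,1)$ and $s,t\in[0,T]$,
\begin{gather*}
M_2(u_h(t))+\|v_h(t)\|_2^2+\int_0^T\DD[z_h]\dd t'\le C(T),\\
d^2(z_h(t),z_h(s))\le C(T)(|t-s|+h).
\end{gather*}
Moreover $t\mapsto\EE[z_h(t)]$ is non-increasing, and $\sum_{nh\le T+1}d^2(z^n,z^{n-1})\le C(T)h$.
\end{lemma}
\begin{proof}
Minimality gives $\frac1{2h}d^2(z^n,z^{n-1})+\EE[z^n]\le\EE[z^{n-1}]$. Let $nh\le T+1$ and $e=\EE[z^0]-\EE[z^n]$. Then $\sum_{j\le n}d^2(z^j,z^{j-1})\le2he$, and so $d^2(z^n,z^0)\le2(T+1)e$. Hence $M_2(u^n)+\|v^n\|_2^2\le C+C_2(T)e$. Inequality \eqref{low} with $\beta=1/(2C_2(T))$ now gives $e\le C(T)$. The rest follows from Lemma~\ref{EL} and the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Convergence under an entropy bound}
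\begin{lemma}\label{cond}
Let $0<S\le T$ and suppose that $\limsup_{h\to0}\sup_{t\le S}\Ent_+(u_h(t))<\infty$. Then, uniformly on $[0,S]$, $u_h\to u$ in $\LL^1\cap\HH^{-1}$, $v_h\to v$ in $\HH^1$ and $\EE[z_h]\to\EE[z]$. Moreover, $\EE[z]$ is continuous on $[0,S]$.
\end{lemma}
\begin{proof}
By \eqref{low} and \eqref{Hm1}, $v_h(t)$ is bounded in $\HH^1$ for $t\le S$ and small $h$. By \eqref{fisher}, \eqref{bhn} and Lemma~\ref{unif},
\begin{equation}\label{int}
\int_0^S\big(I(u_h)+\|u_h\|_2^2+\|v_h\|_{\HH^2}^2\big)\dd t\le C .
\end{equation}

\noindent$\bullet$ \emph{Identification of the limit.} The densities $u_h(t)$ stay in a compact subset of $\HH^{-1}$, and they are asymptotically equicontinuous for $W$. By the Ascoli-Arzel\`a theorem, every sequence $h\to0$ has a subsequence along which $u_h\to\tilde u$ in $\HH^{-1}$, uniformly on $[0,S]$, with $\tilde u$ continuous. The convergence also holds weakly in $\LL^2((0,S)\times\R^2)$.

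Now $v_h$ is the implicit Euler approximation of the linear equation for $v$ with source $u_h$. By the usual energy estimate for that scheme, it converges in $\LL^\infty(0,S;\LL^2)\cap\LL^2(0,S;\HH^1)$ to the solution $\tilde v$ with source $\tilde u$. Hence $u_h\nabla v_h\rightharpoonup\tilde u\nabla\tilde v$ in $\LL^1$. The errors in \eqref{weak} add up to $O(h)$, so $(\tilde u,\tilde v)$ is a solution. By uniqueness it equals $z$, and the whole family converges.

\noindent$\bullet$ \emph{An upper bound for the energy.} Let $t_h\to t$ in $[0,S]$. We claim that
\begin{equation}\label{limsup}
\limsup_{h\to0}\EE[z_h(t_h)]\le\EE[z(t)].
\end{equation}
For $t=0$ this follows from the monotonicity of $\EE[z_h]$. For $t>0$, take a sequence realising the upper limit. By \eqref{int} and Fatou's lemma, for almost every $s<t$ there is a subsequence along which $I(u_h(s))+\|v_h(s)\|_{\HH^2}$ is bounded. Along it, $v_h(s)\to v(s)$ in $\HH^1$ and $u_h(s)\to u(s)$ in $\LL^1\cap\LL^2$, with bounded second moments. So $\EE[z_h(s)]\to\EE[z(s)]$. Since $\EE[z_h(t_h)]\le\EE[z_h(s)]$ for small $h$, the upper limit is at most $\EE[z(s)]$. Let $s\uparrow t$ and use Proposition~\ref{local}(iv).

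\noindent$\bullet$ \emph{Strong convergence.} We have $u_h(t_h)\to u(t)$ in $\HH^{-1}$ and $v_h(t_h)\rightharpoonup v(t)$ in $\HH^1$, so the coupling term $\int uv$ converges. The remaining terms of $\EE$ are lower semi-continuous, and by \eqref{limsup} each of them converges. Thus $v_h(t_h)\to v(t)$ in $\HH^1$ and $\Ent(u_h(t_h))\to\Ent(u(t))$. Pinsker's inequality gives, for $g_1,g_2\in\KK$,
\[
c\,\|g_1-g_2\|_1^2\le\tfrac12\Ent(g_1)+\tfrac12\Ent(g_2)-\Ent\big(\tfrac{g_1+g_2}2\big).
\]
With the lower semi-continuity of $\Ent$, this shows that $u_h(t_h)\to u(t)$ in $\LL^1$. As $t_h\to t$ was arbitrary, the limits are continuous and the convergences are uniform.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}
\begin{proof}
Part (i) and the last assertion are Proposition~\ref{exist}. The solution is unique and global by Propositions~\ref{local} and~\ref{global}.

Let $B=\sup_{t\le T}\|u(t)\|_{\HH^{-1}}$. For $g\ge0$ we have $m_r(g)^2\inf_{|x|\le2r}G_1\le\|g\|_{\HH^{-1}}^2$. So there is $r\in(0,1]$ such that $m_{3r}(g)\le\pi$ whenever $g\ge0$ and $\|g\|_{\HH^{-1}}\le B+1$.

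Suppose that $u_h(S)\to u(S)$ in $\HH^{-1}$ for some $S\in[0,T)$, as is the case for $S=0$. An optimal plan moves a mass at most $W^2/r^2$ by more than $r$. By Lemma~\ref{unif} there is $\delta>0$, independent of $S$, such that for small $h$
\[
m_r(u_h(t))\le m_{3r}(u_h(S))+r^{-2}W^2(u_h(t),u_h(S))\le2\pi
\]
for all $t\in[S,\min(S+\delta,T)]$. By \eqref{low}, $\Ent_+(u_h)$ is bounded on this interval. Induction and Lemma~\ref{cond} give (ii) in finitely many steps. Part (iii) follows from Proposition~\ref{local}(iv) and the continuity of $\EE[z]$ at $t=0$.
\end{proof}

\section{Large Time Behaviour}\label{sec:large}
We keep the conventions of Section~\ref{sec:global}. The main task is to prove
\begin{equation}\label{L2}
\|u(t)\|_2^2\le\frac C{1+t},\qquad t\ge0 .
\end{equation}
We shall use the following consequence of Ladyzhenskaya's inequality:
\begin{equation}\label{L2ev}
\ddt\|u\|_2^2=-2\|\nabla u\|_2^2-\int u^2\Delta v\le-\frac32\|\nabla u\|_2^2+C_3\|u\|_2^2\|\Delta v\|_2^2 .
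\end{equation}

\subsection{Decay with degradation}
\begin{proposition}\label{apos}
If $\alpha>0$ and $\chi\le8\pi$, then $\|u(t)\|_2^2+\|\nabla v(t)\|_2^2\le C/(1+t)$.
\end{proposition}
\begin{proof}
\noindent{\bf Step 1 -} Put $Y=\|u\|_2^2+\alpha\tau\|\nabla v\|_2^2$. The second equation gives
\[
\alpha\tau\ddt\|\nabla v\|_2^2\le-2\alpha\|\Delta v\|_2^2-\alpha^2\|\nabla v\|_2^2+\|\nabla u\|_2^2 .
\]
Add \eqref{L2ev} and use Nash's inequality $\|u\|_2^4\le C\chi^2\|\nabla u\|_2^2$. As long as $Y\le Y_0:=2\alpha/C_3$, we get
\[
Y'\le-\frac12\|\nabla u\|_2^2-\alpha^2\|\nabla v\|_2^2\le-cY^2 .
\]
It therefore suffices to find one time at which $Y<Y_0$. Suppose there is none. Then Proposition~\ref{coer}(iii) gives
\begin{equation}\label{contra}
\eps(t)^{16}\le C\DD(t)\qquad\text{for almost every }t,
\end{equation}
this being trivial when $\DD(t)>1$.

\noindent{\bf Step 2 -} Let $T\ge2$. By \eqref{Sup}, $\EE_T[z(0)]\le C+\chi\log T$. At time $T$ we have $\int_{\{u>1\}}u\ge\chi-\eps(T)$. So \eqref{Es}, \eqref{square} and Lemma~\ref{loc} give
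\begin{align*}
\EE_T[z(T)]&\ge(\chi-\eps(T))\log T+\Ent_+(u)-\frac12\int u\,G_\alpha*u-C\\
&\ge(\chi-\eps(T))\log T-C .
\end{align*}
Integrating \eqref{Es} over $(0,T)$ with $s=T$, we obtain
\begin{equation}\label{budget}
\int_0^T\DD\dd t\le C+2\eps(T)\log T .
\end{equation}

\noindent{\bf Step 3 -} By \eqref{budget}, $\int_0^T\DD\dd t=O(\log T)$. Hence there are times $T_n\to\infty$ at which \eqref{contra} holds and $\DD(T_n)\le T_n^{-1/2}$. Then $\eps(T_n)\log T_n\to0$, and \eqref{budget} shows that $\int_0^\infty\DD\dd t<\infty$. Lemma~\ref{persist}(ii) now gives $\eps(t)\ge ct^{-1/16}$ for large $t$. By \eqref{contra}, $\DD(t)\ge c/t$ for almost every large $t$. This contradicts the integrability of $\DD$.
\end{proof}

\subsection{Decay without degradation}
\begin{proposition}\label{azero}
If $\alpha=0$ and $\chi<8\pi$, then \eqref{L2} holds.
\end{proposition}
\begin{proof}
We remove from the energy the contribution of the scales larger than $\sqrt s$:
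\begin{align*}
L_s&=\EE_s[z]+\int uP_sv-\frac12\|\nabla P_{s/2}v\|_2^2\\
&=S_s(u)-\int u(v-P_sv)+\frac12\int\nabla v\cdot\nabla(v-P_sv).
\end{align*}

\noindent{\bf Step 1 -} We show that, for all $s>0$,
\begin{equation}\label{Lb}
-C\le L_s\le C_4\,s\,\DD .
\end{equation}
The upper bound follows from \eqref{Sup}, from $\|v-P_sv\|_2\le s\|\Delta v\|_2$, and from Proposition~\ref{coer}(i).

For the lower bound, complete the square in Fourier variables. The last two terms of $L_s$ add up to at least $-\frac12\int u\,K_s*u$, where $K_s=\int_0^s\Gamma_r\dd r$. Lemma~\ref{loc}, applied to the kernel $K_1$ and the density $s\,u(\sqrt s\,\cdot)$, gives
\[
\frac12\int u\,K_s*u\le\int u\log_+(su)+C .
\]
We conclude by \eqref{Es}.

\noindent{\bf Step 2 -} Duhamel's formula reads $v(t)=P_{t/\tau}v_0+\frac1\tau\int_0^tP_{(t-r)/\tau}u(r)\dd r$. Since $\|\nabla\Gamma_s\|_\infty+\|\Delta\Gamma_s\|_2=Cs^{-3/2}$, it gives
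\[
\|\nabla P_sv(t)\|_\infty+\|\Delta P_sv(t)\|_2+\|P_su(t)\|_2\le Cs^{-1/2}\qquad\text{for all }s,t>0 .
\]
In particular $\|P_sf\|_2\le Cs^{-1/2}$. Now take $s=t$ and write $L(t)=L_t[z(t)]$. By Proposition~\ref{local}(iii),
\begin{align*}
L'\le{}&-\frac12\DD+\frac\chi{2t}+I(P_tu)+\int ub\cdot\nabla P_tv+\frac1\tau\|P_{t/2}f\|_2^2\\
&+\int P_{t/2}u\;\Delta P_{t/2}v+\frac12\|\Delta P_{t/2}v\|_2^2\\
\le{}&-\frac14\DD+\frac Ct .
\end{align*}
With \eqref{Lb} this gives $tL'\le C-L/(4C_4)$. So $L$ is bounded on $[1,\infty)$. Integrating the previous inequality, we get $\int_t^{2t}\DD\dd r\le C$ for $t\ge1$.

\noindent{\bf Step 3 -} By Proposition~\ref{coer}(i), $\int_{t/2}^t(\|u\|_2^2+\|\Delta v\|_2^2)\dd r\le C$ for $t\ge2$. Choose $t'\in[t/2,t]$ with $\|u(t')\|_2^2\le C/t$ and apply Gronwall's lemma to \eqref{L2ev} on $[t',t]$.
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}
\begin{proof}
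Uniqueness and global existence have been proved. Let $(\chi,\alpha)\ne(8\pi,0)$, so that \eqref{L2} holds. The shift of the origin of time does not affect the statement, by Proposition~\ref{local}(ii). Duhamel's formula for $v$ gives
\[
\|\nabla v(t)\|_6\le Ct^{-1/3}\|\nabla v_0\|_2+C\int_0^t(t-s)^{-5/6}s^{-1/2}\dd s\le Ct^{-1/3}.
\]
Let $Z=\sup_{t\le T}t\|u(t)\|_\infty$, which is finite. For $s\le T$,
\[
\|u\nabla v(s)\|_3\le\|u\|_\infty^{2/3}\|u\|_2^{1/3}\|\nabla v\|_6\le CZ^{2/3}s^{-7/6}.
\]
Duhamel's formula for $u$ on $[t/2,t]$ then yields, for $t\le T$,
\[
\|u(t)\|_\infty\le\frac Ct+CZ^{2/3}\int_{t/2}^t(t-s)^{-5/6}s^{-7/6}\dd s\le\frac{C(1+Z^{2/3})}t .
\]
So $Z$ is bounded independently of $T$. Similarly,
\[
\|\nabla v(t)\|_\infty\le Ct^{-1/6}\|\nabla v(t/2)\|_6+C\int_{t/2}^t(t-s)^{-1/2}s^{-1}\dd s\le Ct^{-1/2}.
\]

For the lower bound, test the first equation with a smooth cut-off function:
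\[
\int_{|x|\ge2R}u(t)\le\int_{|x|\ge R}u_0+\frac{Ct}{R^2}+\frac{C\sqrt t}R .
\]
If $t\ge1$ and $R$ is a large multiple of $\sqrt t$, the right-hand side is at most $\chi/2$. Hence $\|u(t)\|_\infty\ge c/t$, and \eqref{decay} is proved.

If $\alpha>0$, then $\|u\nabla v(s)\|_1\le C/(1+s)$ by Proposition~\ref{apos}. Therefore
\[
\|u(t)-P_tu_0\|_1\le C\int_0^t\frac{\dd s}{\sqrt{t-s}\,(1+s)}\longrightarrow0 .
\]
Since $\|P_tu_0-\chi\Gamma_t\|_1\to0$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{main3}}
\begin{proof}
Let $q=8\pi\Gamma_{t/\tau}$ and $Q=G_0*q$, so that $\tau\partial_tq=\Delta q$ and $\tau\partial_tQ=-q$. Since $0\le q\le q(t,0)=2\tau/t$ and $-\Delta Q=q$, we have
\[
q(t,0)-q(t,x)\le\frac{\tau^2|x|^2}{2t^2},\qquad Q(t,0)-Q(t,x)\le\frac{\tau|x|^2}{2t}.
\]
Put $\mu(t)=\sqrt{M_2(u(t))}$ and
\[
\mathcal G(t)=\EE[z]+\int qv+\frac12\int qQ-8\pi Q(t,0).
\]
As $u-q$ has zero mass, $-\int(u-q)v+\frac12\|\nabla v\|_2^2\ge-\frac12\int(u-q)\,G_0*(u-q)$. Hence, by \eqref{hls},
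\[
\mathcal G\ge F(u)-\int u\,\big(Q(t,0)-Q\big)\ge F_*-\frac{\tau\mu^2}{2t}.
\]
On the other hand, $\tau\ddt\int qv=\int q(2f-u)$ and $\frac\tau2\ddt\int qQ=-\|q\|_2^2$. By Proposition~\ref{local}(iv),
\[
\mathcal G'=-\int u|b|^2-\frac1\tau\|f-q\|_2^2+\frac1\tau\int u\,\big(q(t,0)-q\big)\le-(\mu')^2+\frac{\tau\mu^2}{2t^2}.
\]
Combining the two estimates,
\[
\int_1^T(\mu')^2\dd t\le C+\frac\tau2\Big(\int_1^T\frac{\mu^2}{t^2}\dd t+\frac{\mu(T)^2}T\Big).
\]
Expanding $(\mu'-\mu/2t)^2\ge0$ gives Hardy's inequality
\[
\int_1^T\frac{\mu^2}{t^2}\dd t+\frac{2\mu(T)^2}T\le4\int_1^T(\mu')^2\dd t+2\mu(1)^2 .
\]
Thus $(1-2\tau)\int_1^\infty(\mu')^2\dd t<\infty$, which implies $\mu(t)=o(\sqrt t)$. Half of the mass lies in a disc of radius $C\mu$, so $\|u\|_\infty\ge c/\mu^2$.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{local}}
\noindent$\bullet$ \emph{Existence and uniqueness.} Let $\Omega_T=(0,T)\times\R^2$ with $T\le1$. The energy space $C([0,T];\LL^2)\cap\LL^2(0,T;\HH^1)$ embeds in $\LL^4(\Omega_T)$, so the energy estimate for the heat equation allows sources in $\LL^{4/3}(\Omega_T)$. We apply the energy estimate to $V$, $\nabla V$ and $(1-\Delta)^{-1/2}U$, where
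\[
\tau\partial_tV=\Delta V-\alpha V+g,\qquad\partial_tU=\Delta U-\nabla\cdot j .
\]
This gives
\begin{align*}
\|V\|_{C([0,T];\HH^1)}+\|V\|_{\LL^2(0,T;\HH^2)}+\|\nabla V\|_{\LL^4(\Omega_T)}&\le C\big(\|V(0)\|_{\HH^1}+\|g\|_{\LL^2(\Omega_T)}\big),\\
\|U\|_{C([0,T];\HH^{-1})}+\|U\|_{\LL^2(\Omega_T)}&\le C\big(\|U(0)\|_{\HH^{-1}}+\|j\|_{\LL^{4/3}(\Omega_T)}\big).
\end{align*}
Now $\|u\nabla v\|_{\LL^{4/3}}\le\|u\|_{\LL^2}\|\nabla v\|_{\LL^4}$, and the two norms on the right tend to zero with $T$ for the free evolutions. A contraction argument for $u$ in $\LL^2(\Omega_T)$ therefore gives local existence and continuous dependence on the data. The difference of two solutions satisfies
\[
\|u_1-u_2\|_{\LL^2(\Omega_T)}\le C\big(\|\nabla v_1\|_{\LL^4(\Omega_T)}+\|u_2\|_{\LL^2(\Omega_T)}\big)\|u_1-u_2\|_{\LL^2(\Omega_T)},
\]
which gives uniqueness. If $T_*<\infty$ and $u\in\LL^2(\Omega_{T_*})$, the same estimates show that $z$ has a limit in $\HH^{-1}\times\HH^1$ at $T_*$, so it can be continued.

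\noindent$\bullet$ \emph{Regularity.} For almost every $t_0$ we have $z(t_0)\in\LL^2\times\HH^2$. Since $\Delta v\in\LL^2(\Omega_T)$, estimate \eqref{L2ev} and uniqueness propagate the $\LL^2$ bound on $u$. The usual parabolic bootstrap then gives all the $\HH^k$ bounds.

Regularising the data and using the maximum principle shows that $u\ge0$. Mass is conserved because $u\nabla v\in\LL^1(\Omega_T)$, and the strong maximum principle gives $u>0$. Finally, $\int u|\nabla v|^2\le\|u\|_2\|\nabla v\|_4^2$ is integrable in time. Testing with truncations of $|x|^2$ shows that a finite second moment is propagated.

\noindent$\bullet$ \emph{Entropy identities.} For $\kappa>0$ we use the modified entropy $\Phi_\kappa(u)=(u+\kappa)\log(1+u/\kappa)-u$, whose use in this problem goes back to Nagai (see \cite{Ho1}). Put $I_\kappa(u)=\int|\nabla u|^2/(u+\kappa)$ and
\[
S_s^\kappa(u)=\int\Phi_\kappa(u)-\int\Phi_\kappa(P_su)=\int_0^sI_\kappa(P_ru)\dd r .
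\]
This increases to $S_s(u)$ as $\kappa\downarrow0$. We have $u\log_+(u/\kappa)-u\le\Phi_\kappa(u)\le u^2/2\kappa$ and $\|P_su\|_2^2\le\chi^2/8\pi s$. The choice $\kappa=1/s$ therefore gives the lower bound for $S_s$ in \eqref{Es}.

Along the solution,
\begin{equation}\label{Sk}
\ddt S_s^\kappa(u)=\int\frac{ub\cdot\nabla u}{u+\kappa}-\int\frac{P_s(ub)\cdot\nabla P_su}{P_su+\kappa}.
\end{equation}
On a compact subinterval of $(0,T_*)$, $\nabla v$ is bounded. Since $ub=u\nabla v-\nabla u$ and $I(P_1u)\le\chi$, we get
\[
\ddt S_1^\kappa\le-\frac12I_\kappa(u)+C
\]
with $C$ independent of $\kappa$. By convexity $I_\kappa(P_ru)\le\min(I_\kappa(u),\chi/r)$, so that $S_1^\kappa\le2\sqrt{\chi I_\kappa(u)}$. Hence $\ddt S_1^\kappa\le C-(S_1^\kappa)^2/8\chi$. This bounds $S_1^\kappa$ locally in time, uniformly in $\kappa$. Integrating the previous display, we find that $I(u)$, and therefore $\DD$, is locally integrable.

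We may now let $\kappa\to0$ in the integrated form of \eqref{Sk}, by dominated convergence. The same works with a variable $s$, since $\partial_sS_s^\kappa=I_\kappa(P_su)$. Adding the derivative of the other terms of $\EE_s$, and using $|P_s(ub)|^2\le P_su\;P_s(u|b|^2)$, we get
\[
\ddt\EE_s[z]=-\DD-\int P_s(ub)\cdot\nabla\log P_su\le-\DD+\sqrt{\chi\DD/s}.
\]
This proves (iii). If $u_0\in\KK$, then $\int\Phi_\kappa(u)+\chi(1+\log\kappa)\to\Ent(u)$, and the same argument gives $\ddt\EE[z]=-\DD$. The bound on $M_2$ follows from $\ddt M_2(u)=2\int ub\cdot x$. \qed

\end{document}
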